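# Schubert calculus in embeddable II₁ factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Schubert problem on a Grassmannian has a nonzero product of classes if and only if it is solvable, for all flags, in the ultrapower of every Connes embeddable II₁ factor. Bercovici, Collins, Dykema, Li and Timotin had treated intersection number one. We deduce that all solvable Schubert problems in ℂⁿ can be solved to a given accuracy with a number of matrix products independent of n. The proof studies the minima of a least squares function attached to a quiver representation.

## 1 Introduction

Recall that a subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,n\}$ defines a Schubert class $\sigma_I$ on the Grassmannian of $r$-planes in $\mathbb C^n$. Schubert varieties of types $I_1,\dots,I_s$ meet for all choices of flags exactly when $\sigma_{I_1}\cdots\sigma_{I_s}\ne0$. Fulton's conjecture, proved in [KTW] and later by the geometry of Horn cones in [Re], implies that a triple intersection with one solution keeps this property when all dimensions are multiplied by $N$.

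The analogue for $N=\infty$ takes place in a II₁ factor $(M,\tau)$. A *flag* is a chain of projections $F_1\le\dots\le F_n$ with $\tau(F_j)=j/n$, and
$$\Omega_I(F_\bullet)=\{p\text{ projection}:\ \tau(p)=r/n,\quad \tau(p\wedge F_{i_l})\ge l/n\ \text{ for }1\le l\le r\}.$$

Bercovici, Collins, Dykema, Li and Timotin [BCDLT] showed that three such varieties meet when their Littlewood–Richardson coefficient is one. This gives the Horn inequalities in every finite factor. They left larger coefficients open.

The first case with a larger coefficient, $I_1=I_2=I_3=\{2,4,6\}$, contains the invariant subspace problem relative to a factor [BCDLT, §7]. That problem has a negative answer in the hyperfinite factor [OA]. One should therefore ask for approximate solutions, that is, solutions in the ultrapower $M^\omega$. Collins and Dykema [CD] found them for this example; see also [FH].

Call a tracial von Neumann algebra *embeddable* if each finite tuple in it is a limit, in $*$-moments, of norm-bounded tuples of matrices. Free group factors are embeddable, as are the algebras of all sofic groups.

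**Theorem 1.** *The following are equivalent.*

1. *$\sigma_{I_1}\cdots\sigma_{I_s}\neq0$.*
2. *For every embeddable II₁ factor $M$ and all flags $F^1_\bullet,\dots,F^s_\bullet$ in $M^\omega$, the varieties $\Omega_{I_k}(F^k_\bullet)$ have a common point in $M^\omega$.*
3. *The same holds for $M=L(\mathbb F_\infty)$ and all flags in $M$.*

For coefficient one and generic flags, the solution is a lattice polynomial in the flags [BCDLT]. In general there are approximate formulas, and finitely many suffice for all problems. A *Ginibre matrix* of size $n$ has independent centered complex Gaussian entries of variance $1/n$. We use the norm $\|x\|_2^2=\frac1n\operatorname{Tr}(x^*x)$.

**Theorem 2.** *Given $s$ and $\varepsilon>0$, there are integers $m,n_0$ and a finite list of noncommutative $*$-polynomials with the following property. Take $n\ge n_0$, any $r$, any problem with $\sigma_{I_1}\cdots\sigma_{I_s}\ne0$, and any flags $F^k_\bullet$ in $\mathbb C^n$. Evaluate the list at the projections $F^k_{\lfloor jn/m\rfloor}$ and at independent Ginibre matrices. With probability at least $1-\varepsilon$, one of the values is within $\varepsilon$ of every $\Omega_{I_k}(F^k_\bullet)$.*

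Both results come from a theorem on arbitrary quivers, Theorem 3 below. We minimize the failure of a family of projections to be a subrepresentation. If the minimum is not zero, we attach three numbers $\delta,\iota,\nu_0$ to a family of minimizers, and we prove:

1. $\iota\ge\delta$, by linear algebra in the factor;
2. $\nu_0>\delta$, because the problem is solvable over $\mathbb C$ and has been slightly relaxed;
3. $\nu_0+\iota\le2\delta$, because the data have been perturbed by free circular elements.

These inequalities are incompatible.

The last two steps use matrix models. Non-embeddable factors exist [JNVWY], and I do not know whether Theorem 1 holds for them. The special cases in [BCDLT, CD] need no such hypothesis.

## 2 Geometry of approximate subrepresentations

### 2.1 Representations in a finite factor

**2.1.1 — Ultrapowers.** We use two facts about the ultrapower of a II₁ factor.

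- **(U1)** If a norm-bounded sequence of tuples in $M^\omega$ converges in $*$-moments, jointly with a fixed tuple, then the limit is realized in $M^\omega$ jointly with that tuple. This is a diagonal argument.
- **(U2)** If $M_0\subset M^\omega$ has separable predual, the inclusion extends to a trace-preserving embedding of $M_0*L(\mathbb F_\infty)$ (Popa [Po]).

**2.1.2 — Quivers.** Let $Q$ be a finite quiver, with arrows $a:a^-\to a^+$. Loops and cycles are allowed. Its Euler form is
$$\langle\alpha,\beta\rangle=\sum_x\alpha(x)\beta(x)-\sum_a\alpha(a^-)\beta(a^+).$$

A *representation* $X$ in $M$ consists of projections $e_x$ and elements $X_a\in e_{a^+}Me_{a^-}$. Its dimension is $(\tau(e_x))_x$. The *defect* of a family of projections $p_x\le e_x$ is
$$f_X(p)=\sum_a\|(e_{a^+}-p_{a^+})X_a\,p_{a^-}\|_2^2 .$$
The family is a *subrepresentation* if $f_X(p)=0$. We omit vertex and arrow indices when they are forced.

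A pair of integer vectors $(\alpha,\beta)$ is *solvable* if every complex representation of dimension $\alpha+\beta$ has a subrepresentation of dimension $\alpha$. Since Grassmannians are compact, it suffices to check this on a dense set. Let $\mathcal S(Q)$ be the closure of the set of positive real multiples of solvable pairs.

**Theorem 3.** *Let $(\alpha,\beta)\in\mathcal S(Q)$, and let $M$ be an embeddable II₁ factor. Every representation of dimension $\alpha+\beta$ in $M^\omega$ has a subrepresentation of dimension $\alpha$.*

**2.1.3 — Hom and Ext.** In the rest of Section 2, $\mathcal M$ is either a matrix algebra or the ultrapower of a II₁ factor.

In the first case, put $\mathcal H=\mathcal M$ and use the ordinary trace and dimension. In the second, put $\mathcal H=L^2(\mathcal M)\otimes L^2(\mathcal M)$, with $a(x\otimes y)b=ax\otimes yb$ and $(x\otimes y)^*=y^*\otimes x^*$. We then use von Neumann dimension over $\mathcal M\bar\otimes\mathcal M^{op}$.

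In both cases $\dim q\mathcal Hp=\tau(q)\tau(p)$. The rank–nullity formula holds for maps built from left and right multiplications, with cokernels taken modulo the closure of the image. Differentials of polynomial maps are evaluated on tangent vectors with entries in $\mathcal H$.

Let $A,B$ be representations on projections $p,q$, of dimensions $\alpha,\beta$. For $v_x\in q_x\mathcal Hp_x$ and $\xi_a\in p_{a^-}\mathcal Hq_{a^+}$, set
$$(d_{A,B}v)_a=B_av_{a^-}-v_{a^+}A_a,\qquad(\partial_{A,B}\xi)_x=\sum_{a^-=x}\xi_aB_a-\sum_{a^+=x}A_a\xi_a .$$
Then $(\partial\xi)^*=d^*(\xi^*)$. Write $\operatorname{Hom}(A,B)=\ker d$, $\hom(A,B)=\dim\ker d$ and $\operatorname{ext}(A,B)=\dim\ker\partial$. We have
$$\hom(A,B)-\operatorname{ext}(A,B)=\langle\alpha,\beta\rangle.$$

If $(\alpha,\beta)$ is solvable, then $\operatorname{ext}(A,B)=0$ for general complex representations of these dimensions [Sc, Theorem 3.3].

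### 2.2 Minima of the defect

**2.2.1 — Second variation.** Let $X$ have dimension $\alpha+\beta$, and let $p$ be a local minimum of $f_X$ among families of dimension $\alpha$. Put
$$q=e-p,\qquad A=pXp,\qquad B=qXq,\qquad \xi=(qXp)^*,\qquad X'=X-\xi^* .$$
Thus $p$ is a subrepresentation of $X'$. The next computation is of the kind used in Morse-theoretic proofs of the Lefschetz theorem.

**Lemma 1.** *We have $\partial_{A,B}\xi=0$. Every $v\in\operatorname{Hom}(A,B)$ satisfies $v\xi=0$ and $\xi v=0$.*

**Proof.** For $z\in q\mathcal Mp$, the defect of the graph of $z$ is
$$\big\|(q+zz^*)^{-1/2}(\xi^*+dz-zXz)(p+z^*z)^{-1/2}\big\|_2^2 .$$
The first-order term vanishes, so $d^*\xi^*=0$. The second-order term is
$$\|dz\|_2^2-\|z\xi\|_2^2-\|\xi z\|_2^2-2\operatorname{Re}\tau(\xi zXz).$$
Averaging over $z$ and $iz$ gives
$$\|dz\|_2^2\ge\|z\xi\|_2^2+\|\xi z\|_2^2.\tag{1}$$

In the ultrapower case we must extend (1) to $\mathcal H$. Let $M_0$ be a separable subalgebra containing the data. By (U2), there is a standard circular element $c$ free from $M_0$. The map $x\otimes y\mapsto xcy$ is an isometric bimodule map on $M_0\otimes M_0$. So (1) holds on algebraic tensors, and hence on $\mathcal H$. ∎

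**2.2.2 — Four blocks.** Let $k$ be the smallest subrepresentation of $X'$ with $k\xi=\xi$. Let $l$ be the largest one with $\xi l=0$. Then $k\le p\le l$. Set
$$\pi_1=k,\qquad \pi_2=p-k,\qquad\pi_3=l-p,\qquad\pi_4=e-l .$$
With respect to these blocks, $X'$ is upper triangular and $\xi=\pi_1\xi\pi_4$. Let $Y_j=\pi_jX'\pi_j$, and let $\gamma_j$ be its dimension. Define
$$\delta=\sum_{i<j}\langle\gamma_i,\gamma_j\rangle-\langle\gamma_1,\gamma_4\rangle,\qquad\iota=\langle\gamma_2,\gamma_3\rangle,\qquad\nu(p)=\hom(Y_2,Y_3).$$

The right annihilator in $\mathcal M$ of a vector of $\mathcal H$ is generated by a projection. For a homomorphism $v$, the equation $dv=0$ shows that these kernel projections form a subrepresentation of the source. Likewise, the left supports of $v$ form a subrepresentation of the target. The choice of $k$ and $l$ therefore gives:

- **(K)** If $v$ is a homomorphism from $A$ or $Y_1$ and $v\xi=0$, then $v\pi_1=0$.
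- **(L)** If $v$ is a homomorphism to $B$ or $Y_4$ and $\xi v=0$, then $\pi_4v=0$.

By Lemma 1, every element of $\operatorname{Hom}(A,B)$ thus lies in the block $(3,2)$. Hence
$$\hom(A,B)\le\nu(p).\tag{2}$$

**2.2.3 — Two polynomial maps.** The first map is the quadratic map
$$\Theta(Y_1,Y_4,\xi)=\partial_{Y_1,Y_4}\xi .$$

The second has the following variables: block upper triangular representations $\tilde A$ on $\pi_1+\pi_2$ and $\tilde B$ on $\pi_3+\pi_4$; vertex families $w,w'$ in the blocks $(2,1)$ and $(4,3)$; and an arrow family $\tilde\xi$ in the block $(1,4)$. With $g=1+w$ and $g'=1+w'$, set
$$\Phi=\big(g\tilde Ag^{-1},\ g'\tilde Bg'^{-1},\ \partial_{\tilde A,\tilde B}\tilde\xi\big).$$
The first two components take values in the spaces of all representations on $p$ and $q$. The third takes values in the block $(1,4)$. Note that
$$\partial_{g\tilde Ag^{-1},\,g'\tilde Bg'^{-1}}(g\tilde\xi g'^{-1})=g\,(\partial_{\tilde A,\tilde B}\tilde\xi)\,g'^{-1}.\tag{3}$$
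We differentiate $\Theta$ at $(Y_1,Y_4,\xi)$, and $\Phi$ at $(\tilde A,\tilde B,w,w',\tilde\xi)=(A,B,0,0,\xi)$.

**Proposition 1.**

1. *$\delta\le\iota$.*
2. *$D\Theta$ has dense image.*
3. *$\dim\operatorname{coker}D\Phi\le\nu(p)-\delta$.*

**Proof.** (1) Let $K_x$ and $R_x$ be the ranges of $\pi_1$ and $\pi_4$ at $x$. Since $\partial\xi=0$, we have a complex
$$R_x\xrightarrow{(\xi,\,Y_4)}\bigoplus_{a^+=x}K_{a^-}\oplus\bigoplus_{a^-=x}R_{a^+}\xrightarrow{(-Y_1,\,\xi)}K_x .$$
The first map is injective, because its kernel could be added to $l_x$. The second has dense image, because the closure of its image could replace $k_x$.

Comparing dimensions gives $\langle\gamma_1,1_x\rangle+\langle1_x,\gamma_4\rangle\le0$ for each vertex $x$. Therefore
$$\delta-\iota=\langle\gamma_1,\gamma_2+\gamma_3\rangle+\langle\gamma_2+\gamma_3,\gamma_4\rangle\le0 .$$

(2) Let $v^*$ be orthogonal to the image. Varying $\xi$ gives $v\in\operatorname{Hom}(Y_1,Y_4)$. Varying $Y_4$ gives $v\xi=0$. By (K), $v=0$.

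(3) Let $(\dot A,\dot B,\dot w,\dot w',\dot\xi)\in\ker D\Phi$. The blocks $(2,1)$ and $(4,3)$ of the equations say that $\dot w\in\operatorname{Hom}(Y_1,Y_2)$ and $\dot w'\in\operatorname{Hom}(Y_3,Y_4)$. Differentiating (3) shows that
$$\zeta=\dot\xi+\dot w\xi-\xi\dot w'\in\ker\partial_{A,B}.$$

The three terms of $\zeta$ lie in different blocks. So if $\zeta=0$, then $\dot\xi=0$, and (K), (L) give $\dot w=\dot w'=0$. Then also $\dot A=\dot B=0$. By (2),
$$\dim\ker D\Phi\le\operatorname{ext}(A,B)\le\nu(p)-\langle\alpha,\beta\rangle .$$
The dimension of the source of $\Phi$ minus that of its target is
$$\langle\gamma_1,\gamma_2\rangle+\langle\gamma_3,\gamma_4\rangle-\langle\gamma_1,\gamma_4\rangle=\delta-\langle\alpha,\beta\rangle .$$
Subtracting gives the result. ∎

**2.2.4 — The finite-dimensional case.** The following corollary is the model for Section 3.

**Corollary 1.** *Let $(\alpha,\beta)$ be solvable. For almost every complex representation $X$ of dimension $\alpha+\beta$, every local minimum of $f_X$ in dimension $\alpha$ is a subrepresentation.*

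**Proof.** Let $D$ be the dimension of the representation space. Fix $\gamma_1,\dots,\gamma_4$. Consider the data $(\pi,X',\xi)$ with $X'$ upper triangular, $\xi$ in the block $(1,4)$, $\Theta=0$ and $D\Theta$ onto. They form a real manifold of dimension $2(D+\delta)$.

The elements of $\operatorname{Hom}(Y_2,Y_3)$ are tangent vectors that move $p$ and fix $k,l,X',\xi$. So the map $(\pi,X',\xi)\mapsto X'+\xi^*$ has rank at most $2(D+\delta-\nu(p))$. By Sard's theorem, for almost every $X$, all local minima satisfy $\nu(p)\le\delta$.

Then $\Phi$ is a submersion at our point. If $\xi\neq0$, (3) gives $\operatorname{ext}\ne0$ on a neighborhood of $(A,B)$. This contradicts solvability. ∎

## 3 Matrix models

This section proves the following statement.

**Proposition 2.** *Let $(\alpha,\beta)\in\mathcal S(Q)$. Let $X^0$ be a representation of dimension $\alpha+\beta$ in an embeddable algebra $M_0$ with separable predual. In the II₁ factor $P=M_0*L(\mathbb F_\infty)$, the infimum of $f_{X^0}$ in dimension $\alpha$ is zero.*

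By (U1), this is equivalent to the existence of a subrepresentation in $\mathcal M=P^\omega$.

### 3.1 Reductions

**3.1.1 — Sources and sinks.** Replace each vertex $x$ by an arrow $x'\to x''$, represented by $e_x$. Replace each arrow $x\to y$ by $x'\to y''$, and duplicate the dimension vectors.

Solvable pairs stay solvable, since the new arrows are generically invertible. In a subrepresentation of the required dimension, $p_{x'}\le p_{x''}$, and equality of traces forces $p_{x'}=p_{x''}$. So we may assume that each vertex is a source or a sink. We delete the sources where $\alpha$ vanishes, since they impose no condition.

**3.1.2 — Relaxation.** For dimensions $N(\alpha,\beta)+o(N)$, the general value of $\operatorname{ext}$ is $o(N^2)$. Indeed, direct sums show that it vanishes on integer multiples of a solvable pair, and changing the dimensions by $\varepsilon N$ changes it by $O(\varepsilon N^2)$.

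Write $\beta^\circ$ for the original $\beta$. At every source, lower $\alpha$ by a small $b>0$ and raise $\beta$ by $b$. It suffices to prove Proposition 2 for the new pair and then let $b\to0$. From now on $(\alpha,\beta)$ denotes the new pair.

Shrinking $A$ at the sources gives a subrepresentation, which cannot increase $\operatorname{ext}(A,B)$. So the general value of $\operatorname{ext}$ in dimensions $N(\alpha,\beta^\circ)+o(N)$ is still $o(N^2)$.

**Lemma 2.** *For every $\rho>0$ there is $\theta>0$ with the following property. Let $(A,B)$ be general of dimensions $N(\alpha,\beta)+o(N)$, with $N$ large. If all components of $\partial_{A,B}\xi$ have rank at most $\theta N$, then all $\xi_a$ have rank less than $\rho N$.*

**Proof.** Write $B_a=(B_a^\circ\mid L_a)$, where $L_a$ has $bN+o(N)$ columns. Fix general $(A,B^\circ)$. Let $V$ be the variety of those $\xi$ for which all components of $\partial_{A,B^\circ}\xi$ have rank at most $\theta N$. Since $\partial_{A,B^\circ}$ has kernel of dimension $o(N^2)$,
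$$\dim V\le(C\theta+o(1))N^2,$$
where $C$ depends only on $Q$.

Let $\xi\in V$ have a component of rank at least $\rho N$, on an arrow leaving $x$. The linear map $L\mapsto\sum_{a^-=x}\xi_aL_a$ is onto a matrix space with at least $\rho N$ rows and $bN+o(N)$ columns. Its value has rank at most $\theta N$ only in codimension at least $((\rho-\theta)(b-\theta)-o(1))N^2$.

Choose $\theta<\min(\rho,b)$ with $C\theta<(\rho-\theta)(b-\theta)$. Then a general $L$ admits no such $\xi$. ∎

**3.1.3 — Perturbation.** Let $(c_a)$ be part of a free circular family generating $L(\mathbb F_\infty)$. It suffices to treat
$$X_a=X_a^0+\eta\,e_{a^+}c_ae_{a^-}$$
for each $\eta>0$. By (U1), $f_X$ attains its minimum in $\mathcal M$. **We assume that this minimum is positive**, and we use the notation of Section 2.2. Thus $\xi\ne0$.

Let $\mathcal F$ be the set of subrepresentations $p$ of $X'$ of dimension $\alpha$ with $k\le p\le l$. For each of them, $(e-p)Xp=\xi^*$. Hence all elements of $\mathcal F$ are minimizers, with the same $X',\xi,k,l,\delta,\iota$. Set
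$$\nu_0=\inf_{p\in\mathcal F}\nu(p).$$

**3.1.4 — Models.** Consider a finite tuple in $\mathcal M$ containing $e$ and $X$. A *model* of it is a sequence of random tuples of $N\times N$ matrices such that:

- the $*$-moments converge in probability to those of the tuple;
- the operator norms are bounded with probability tending to one;
- the $e_x$ are deterministic projections, and $X_a=X_a^0+\eta e_{a^+}G_ae_{a^-}$, with $X^0$ deterministic and the $G_a$ independent Ginibre matrices.

Models exist. By Kaplansky's theorem, the other entries of the tuple are limits in joint $*$-moments of uniformly bounded polynomials in $M_0$ and the circular generators. Replace the elements of $M_0$ by deterministic matrices and the generators by Ginibre matrices. Asymptotic freeness [Vo], truncation of singular values and a diagonal argument give a model.

We apply this to tuples containing $X',\xi$ and the $\pi_j$. After changes of size $o(1)$ in $\|\cdot\|_2$, we may assume that:

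- the $\pi_j$ are orthogonal projections of deterministic ranks with sum $e$;
- $X'$ and $\xi$ are uniformly bounded and have their exact block forms.

We use the same letters for the matrices. Note that $\|X-X'-\xi^*\|_2\to0$ in probability.

Let $T$ be an operator built from left and right multiplications by the tuple. The eigenvalue counting measure of $T^*T$, divided by $N^2$, converges in probability to its spectral measure on $\mathcal H$. This follows by comparing moments, since the map $v\mapsto avb$ has trace $\operatorname{Tr}a\operatorname{Tr}b$.

### 3.2 A lower bound for $\nu_0$

**3.2.1 — Complements of small rank.** The next lemma uses the argument behind generic initial ideals.

**Lemma 3.** *Let $E$ be a direct sum of matrix spaces, and let $E'\subset E$ have codimension $m$. There is a subspace $W$ with $E'+W=E$, such that all components of all elements of $W$ have rank at most $2\sqrt m$.*

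**Proof.** Let a product of general linear groups act independently on the rows and columns of each summand. The orbit closure of $E'^\perp$ in the Grassmannian of $E^*$ contains a Borel-fixed point $U$.

The torus weights are distinct, so $U$ is spanned by matrix coordinates. In each summand their positions form a Young diagram with at most $m$ boxes. This diagram lies in the union of the first $\lfloor\sqrt m\rfloor$ rows and the first $\lfloor\sqrt m\rfloor$ columns.

Let $W_0$ consist of the tuples supported on these rows and columns. Then $U\cap W_0^\perp=0$. This condition is open, so it holds for a translate of $E'^\perp$. Translate $W_0$ back to obtain $W$. ∎

**3.2.2 — The bound.**

**Proposition 3.** *We have $\nu_0>\delta$.*

**Proof.** Choose $\rho>0$ smaller than the trace of the support of some $\xi_a$, and take $\theta$ from Lemma 2. These numbers do not depend on $p\in\mathcal F$. Fix $p$.

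We first construct matrices with $\partial\xi=0$ exactly. At each vertex, add to the tuple the join $u_x$ of the supports of the adjacent $\xi_a$: left supports at a source, right supports at a sink. Choose a convergent deterministic sequence from a model, and arrange that $\xi_a=u_{a^-}\xi_au_{a^+}$ exactly.

At a sink $x$, the limiting equation is $\mathbf Y\Xi=0$. Here $\mathbf Y$ is the row $(Y_{1,a})_{a^+=x}$ and $\Xi$ is the column $(\xi_a)_{a^+=x}$. The matrix $\Xi$ has rank at most $N\tau(u_x)+o(N)$, and $\tau(u_x)$ is the rank of its limit. So the proportion of its singular values in $(0,\kappa)$ tends to zero as $N\to\infty$ and then $\kappa\to0$.

It follows that $\|\mathbf Y\Pi\|_2\to0$, where $\Pi$ is the range projection of $\Xi$. Replace $\mathbf Y$ by $\mathbf Y(1-\Pi)$. Correct $Y_4$ at the sources in the transposed way. The limit is unchanged, and now $\partial\xi=0$.

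Let $m$ be the corank of $D\Phi$ at this matrix point. By Proposition 1 and convergence of spectral measures,
$$m\le(\nu(p)-\delta+o(1))N^2 .$$
Apply Lemma 3 to the image of $D\Phi$. The map $(y,\upsilon)\mapsto\Phi(y)+\upsilon$, with $\upsilon\in W$, is a submersion at our point. So it takes a value $(A',B',0)$ with $(A',B')$ general, at an argument as close to our point as we wish.

Put $\xi'=g\tilde\xi g'^{-1}$ at this argument. By semicontinuity of rank, some $\xi'_a$ has rank at least $\rho N$. By (3) and the choice of $W$, the components of $\partial_{A',B'}\xi'$ have rank at most $C\sqrt m$, with $C$ depending only on $Q$.

Lemma 2 forces $C\sqrt m>\theta N$. Thus $\nu(p)-\delta\ge(\theta/C)^2$ for every $p\in\mathcal F$. ∎

### 3.3 An upper bound for $\nu_0$

Fix $p\in\mathcal F$, a model of the associated data, and $\varepsilon>0$. Let $t>0$ be small, and then let $N$ be large. Constants $C$ may depend on the data and on $\varepsilon$, but not on $t$ or $N$.

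**3.3.1 — Nets.** We use three standard estimates.

- **(N1)** A Grassmannian of complex dimension $d$ has a $t$-net in operator norm of size $(C/t)^{2d}$ [Sz]. By iteration, the same holds for flag manifolds with a fixed number of steps.
- **(N2)** For fixed $R$, a $\|\cdot\|_2$-ball of radius $R\lambda$ is covered by $C^{N^2}$ operator norm balls of radius $\lambda$.
- **(N3)** The projection of a Ginibre tuple to a subspace of complex dimension $d$ lies in a given $\|\cdot\|_2$-ball of radius $Ct$ with probability at most $C^{N^2}t^{2d}$.

Estimate (N2) is the dual Sudakov inequality. It follows by packing from
$$\mathbb P(\|G-x\|\le3)\ge e^{-N^2\|x\|_2^2}\,\mathbb P(\|G\|\le3).$$

Let $\mu=\dim\ker D\Theta$. By Proposition 1, $\mu$ is the dimension of the source of $\Theta$ minus that of its target. The following lemma is a quadratic version of Jung's rank theorem [Ju].

**Lemma 4.** *There is a deterministic set of at most $t^{-2(\mu+2\varepsilon)N^2}$ matrix triples with the following property. With probability tending to one, the triple $(Y_1,Y_4,\xi)$, written in any orthonormal bases, is within $t$ of this set in operator norm.*

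**Proof.** Choose $\lambda>0$ such that $|D\Theta|$ has spectral mass less than $\mu+\varepsilon$ on $[0,\lambda]$. Let $\Gamma$ be the set of matrix triples $y$ such that:

- $\|y\|\le C$ and $\|\Theta(y)\|_2\le t^2$;
- $|D\Theta(y)|$ has at most $(\mu+\varepsilon)N^2$ eigenvalues in $[0,\lambda]$.

This set is invariant under unitary changes of bases. It contains our triple with probability tending to one.

Suppose $y,y'\in\Gamma$ and $\|y-y'\|\le r$, where $r\ge t$. Since $\Theta$ is quadratic,
$$D\Theta(y)(y'-y)=\Theta(y')-\Theta(y)-\Theta(y'-y)$$
has $2$-norm at most $Cr^2$. So $y'-y$ is within $Cr^2$, in $2$-norm, of a subspace of dimension at most $(\mu+\varepsilon)N^2$ depending only on $y$.

By (N2), the ball of radius $r$ about $y$ in $\Gamma$ is covered by $C^{N^2}r^{-2(\mu+\varepsilon)N^2}$ balls of radius $r^2$ centered in $\Gamma$. Start at a suitable $r\in[1/4,1/2]$ and square it $O(\log\log(1/t))$ times to reach $t$. For small $t$, the accumulated constants are at most $t^{-2\varepsilon N^2}$. ∎

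**3.3.2 — A random walk near $\mathcal F$.** We now spread the model of $p$ along $\mathcal F$ by a holomorphic martingale. For a related use of such martingales on complex analytic sets, see [Kl].

Let $Z=\pi_2X'\pi_3$. For a vertex family $z$ in the block $(3,2)$, let $p(z)$ be the sum of $k$ and the projection onto the graph of $z$. Put
$$R(z)=Y_3z-zY_2-zZz,\qquad D_zv=(Y_3-zZ)v-v(Y_2+Zz).$$
Then $f_{X'}(p(z))\le\|R(z)\|_2^2$, and
$$R(z+v)=R(z)+D_zv-vZv.\tag{4}$$

If $z$ has entries in $\mathcal M$ and $R(z)=0$, then $p(z)\in\mathcal F$. Its middle blocks are isomorphic to $Y_2+Zz$ and $Y_3-zZ$, so $\dim\ker D_z\ge\nu_0$.

**Lemma 5.** *Using further independent randomness, one can construct a random matrix family $z$ and an event $\mathcal E$ of probability at least $2/3$ such that:*

1. *on $\mathcal E$, $\|z\|\le C$ and $\|R(z)\|_2\le Ct$;*
2. *conditionally on the model, for every $z^\flat$,*
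$$\mathbb P\big(\mathcal E,\ \|z-z^\flat\|_2\le C't\big)\le C^{N^2}t^{(\nu_0+\iota-2\varepsilon)N^2}.$$

*Here $C'$ is any fixed constant, on which the constant in (2) may depend.*

**Proof.** *Choice of a tolerance.* Let $C_0$ bound the expected operator norm of a Ginibre family indexed by the vertices. There is $\kappa\in(0,t)$ such that, for $z$ with entries in $\mathcal M$,
$$\|z\|\le C_0,\quad\|R(z)\|_2\le\kappa\quad\Longrightarrow\quad D_z^*D_z\text{ has mass}>\nu_0-\varepsilon\text{ on }[0,t).\tag{5}$$
Otherwise (U1) gives a limit $z$ with $R(z)=0$ and mass at most $\nu_0-\varepsilon$ on $[0,t)$. This contradicts $\dim\ker D_z\ge\nu_0$.

*The walk.* Let $m$ be a large integer. Choose a continuous $\varphi:[0,\infty)\to[0,1]$ supported in $[0,1/m]$, with $\varphi(0)=1$. Let $g_0,\dots,g_m$ be the $(3,2)$ blocks of new independent Ginibre families. Set $z_0=0$ and
$$z_{j+1}=z_j+m^{-1/2}\varphi(D_{z_j}^*D_{z_j})\,g_j\quad(0\le j<m),$$
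$$z=z_m+\sqrt t\;\mathbf 1_{[0,t]}(D_{z_m}^*D_{z_m})\,g_m .$$

If $0\le T\le1$, a standard Gaussian vector has the law of $Tg+(1-T^2)^{1/2}g'$, with $g,g'$ independent. Jensen's inequality, applied to one step at a time starting from the last, gives
$$\mathbb E\|z_m\|\le C_0,\qquad\mathbb E\|z\|\le2C_0.$$
The same decomposition gives $\mathbb E\|Tg\|^4\le C$. By symmetry, it also gives $\mathbb P(\|Tg\|>3)\le2\,\mathbb P(\|g\|>3)\to0$.

The conditional law of each increment is invariant under multiplication by scalars of modulus one. So the three terms of (4) are orthogonal in expectation. Each of the first $m$ steps adds at most $C/m^2$ to $\mathbb E\|R\|_2^2$, and the last adds at most $Ct^2$. These constants do not depend on $m$. Fix $m$ so large that
$$\mathbb E\|R(z_m)\|_2^2\le\kappa^2,\qquad\mathbb E\|R(z)\|_2^2\le Ct^2 .$$

*The limit of the walk lies in $\mathcal M$.* We claim that each $z_j$, together with the data, is a model of a tuple in $\mathcal M$. Assume this for $z_j$. By (U2), choose circular elements of $\mathcal M$ free from its limit and from the data.

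If $\varphi$ is replaced by a polynomial, asymptotic freeness gives convergence of the next step to the same expression in these circular elements. Uniform approximation of $\varphi$ on a fixed interval gives approximation in $2$-norm, both in $\mathcal M$ and for matrices. The matrix increments are bounded with probability tending to one. Hence the limit is bounded, and all joint moments converge. This proves the claim.

The limit of $z_m$ satisfies the hypotheses of (5). So, with probability tending to one, $D_{z_m}^*D_{z_m}$ has at least $(\nu_0-\varepsilon)N^2$ eigenvalues in $[0,t]$. Call this event $\mathcal E_0$. Let $\mathcal E$ be its intersection with the event in assertion (1). Markov's inequality gives $\mathbb P(\mathcal E)\ge2/3$ for suitable $C$.

*Small balls.* Put $|x|=N\|x\|_2$, so that the $g_j$ are standard complex Gaussian vectors for $|\cdot|$. Suppose $0\le T\le1$ has the eigenvalue $1$ with multiplicity at least $d$. Gaussian integration gives, for $u,h>0$,
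$$\mathbb E\,e^{-|x+\sqrt h\,Tg|^2/u}\le\Big(\frac u{u+h}\Big)^{d}e^{-|x|^2/(u+h)}.\tag{6}$$

Apply (6) backwards to $\mathbb E\big[\mathbf 1_{\mathcal E_0}e^{-|z-z^\flat|^2/t^2}\big]$. The last step contributes at most $t^{(\nu_0-\varepsilon)N^2}$.

In the other steps, rank–nullity shows that $\dim\ker D_{z_j}\ge d$, where $d=\max(0,(\iota-\varepsilon)N^2)$. Their contributions telescope to
$$\Big(\frac{t+t^2}{1+t+t^2}\Big)^d\le C^{N^2}t^{(\iota-\varepsilon)N^2}.$$
Markov's inequality gives assertion (2). ∎

**3.3.3 — The bound.**

**Proposition 4.** *We have $\nu_0+\iota\le2\delta$.*

**Proof.** Let $D=\sum_a\tau(e_{a^-})\tau(e_{a^+})$. We cover the possible values of $(X,p(z))$ on the intersection of $\mathcal E$ with the event of Lemma 4. This intersection has probability at least $1/2$.

By (N1), choose a $t$-net for the flags $k\le p(z)\le l$. A unitary within $Ct$ of the identity carries our flag to a point of the net. Conjugate $X'$ and $\xi$ by this unitary.

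The blocks of $X'$ below the diagonal then have $2$-norm at most $Ct$. Cover $(Y_1,Y_4,\xi)$ by Lemma 4, and cover the remaining upper blocks by Euclidean nets. The complex dimensions involved, divided by $N^2$, have limiting sum
$$D+\sum_{i<j}\langle\gamma_i,\gamma_j\rangle-\langle\gamma_1,\gamma_4\rangle=D+\delta .$$
Since $X=X'+\xi^*+o(1)$, the pair $(X,p(z))$ lies within $Ct$, in $2$-norm, of a deterministic set of size at most
$$C^{N^2}t^{-2(D+\delta+3\varepsilon)N^2}.$$

Fix a point $(X^\flat,p^\flat)$ of this set. By (N3),
$$\mathbb P(\|X-X^\flat\|_2\le Ct)\le C^{N^2}t^{2(D-\varepsilon)N^2}.$$

We have $z=(\pi_3p(z)\pi_2)(\pi_2p(z)\pi_2)^{-1}$, and the inverse is bounded when $z$ is. So, given the model, the families $z$ with $\|z\|\le C$ and $\|p(z)-p^\flat\|_2\le Ct$ lie in a single $2$-norm ball of radius $C't$. Lemma 5 and a union bound give
$$\tfrac12\le C^{N^2}\,t^{(\nu_0+\iota-2\delta-10\varepsilon)N^2}.$$
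Let $N\to\infty$, then $t\to0$, then $\varepsilon\to0$. ∎

Propositions 1 and 3 give $\nu_0+\iota>2\delta$, which contradicts Proposition 4. The minimum in 3.1.3 is therefore zero, and Proposition 2 is proved.

## 4 Proof of the theorems

**4.1 — Proof of Theorem 3.** Let $M_0\subset M^\omega$ be generated by the representation. It is embeddable. By (U2), $M^\omega$ contains $M_0*L(\mathbb F_\infty)$. By Proposition 2, the infimum of the defect is zero. It is attained by (U1). ∎

**4.2 — Proof of Theorem 1.** Assume (1). Take the star quiver with $s$ arms
$$(k,1)\to\dots\to(k,r)\to0 .$$
At the vertex $(k,l)$, let $\alpha=l$, and let $\alpha+\beta$ be the $l$-th element $i^k_l$ of $I_k$. At the center, let $\alpha=r$ and $\alpha+\beta=n$.

A complex representation with injective arrows is a collection of partial flags. It has a subrepresentation of dimension $\alpha$ because the Schubert varieties meet. So $(\alpha,\beta)$ is solvable.

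Apply Theorem 3 to $(\alpha,\beta)/n$ and to the projections $F^k_{i^k_l}$ with their inclusions. The central projection of the subrepresentation lies in every $\Omega_{I_k}(F^k_\bullet)$. This proves (2), and (2) implies (3).

Now assume that the product is zero. Write $M=L(\mathbb Z)*L(\mathbb F_\infty)$. Choose a flag $E_\bullet$ in $L(\mathbb Z)$ and free circular generators $c_1,\dots,c_s$ of the second factor. Let $F^k_j$ be the range projection of $c_kE_j$. These are flags, since $c_k$ is injective. Suppose that $p\in M^\omega$ solves the problem.

We first reduce to the case where the sum of the codimensions exceeds $r(n-r)$. By Horn's criterion [Be, Theorem 0.1], there are $0<d\le r$ and $d$-element subsets $J_k\subset\{1,\dots,r\}$ with $\sigma_{J_1}\cdots\sigma_{J_s}=[\mathrm{pt}]$ and
$$\sum_k\sum_{j\in J_k}(n-r+j-i^k_j)>d(n-r).$$
Hence the subsets $I'_k=\{i^k_j:j\in J_k\}$ have total codimension greater than $d(n-d)$.

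The algebra $pM^\omega p$ is the ultrapower of an embeddable II₁ factor. Choose flags in it whose $l$-th members lie under $p\wedge F^k_{i^k_l}$. By the implication already proved, the problem $(J_k)$ has a solution for these flags. That solution also solves $(I'_k)$ for the flags $F^k_\bullet$. Replace $(I_k)$ by $(I'_k)$.

The kernel of $(1-p)c_kE_j$ inside $E_j$ has trace $\tau(p\wedge F^k_j)$. So there are chains $S^k_1\le\dots\le S^k_r$ with
$$\tau(S^k_l)=l/n,\qquad S^k_l\le E_{i^k_l},\qquad(1-p)c_kS^k_r=0 .$$

Construct a model of size $nN$ as in 3.1.4, with $E_\bullet$ deterministic and the $c_k$ Ginibre. Choosing the subspaces successively and using (N1), we cover the possible $(p,S^k_l)$ at scale $t$ by
$$(C/t)^{2\left(r(n-r)+\sum_k\dim\Omega_{I_k}\right)N^2}$$
points. At each point, (N3) bounds the probability that the $s$ equations hold within $Ct$ by $C^{N^2}t^{2sr(n-r)N^2}$.

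Since $\sum_k\operatorname{codim}\Omega_{I_k}>r(n-r)$, the product of these bounds tends to zero for small $t$. This contradicts the existence of the model. So (3) fails. ∎

**4.3 — Proof of Theorem 2.** Choose $m$ with $\sqrt{4/m}<\varepsilon/2$. Use the star quiver whose arms have dimensions $d_j=\lfloor jn/m\rfloor$, with $j=m$ as the center. Put $\alpha(k,j)=|I_k\cap[1,d_j]|$. The quiver does not depend on $n$, and each problem with nonzero product gives a solvable pair.

Enumerate the $*$-polynomials with coefficients in $\mathbb Q(i)$. Suppose the theorem fails. Then for each $h$ there is an instance with $n\ge h$ on which the first $h$ polynomials succeed with probability less than $1-\varepsilon$.

Pass to a subsequence along which the flag projections converge in $*$-moments and the normalized dimension vectors converge. Proposition 2 applies to the limit. It gives a family $p$ in $M_0*L(\mathbb F_\infty)$ with arbitrarily small defect.

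Approximate each $p_x$ by a polynomial of the enumeration. By asymptotic freeness, with probability tending to one, the matrix values are close to projections of the prescribed ranks with small defect. Correct these successively along each arm to make them nested. Since $m$ is fixed, we can arrange that the central value is within $\varepsilon/2$ of subspaces $V^k$ of dimension $r$ with
$$\dim(V^k\cap F^k_{d_j})\ge\alpha(k,j).$$

Put $d=\lceil n/m\rceil$. The space $V^k$ contains independent vectors $v_l\in F^k_{i^k_{l+d}}$ for $1\le l\le r-d$. Choose successively $W_1\subset\dots\subset W_r$ with
$$\dim W_l=l,\qquad W_l\subset F^k_{i^k_l},\qquad v_l\in W_{l+d}.$$
Then $W_r\in\Omega_{I_k}(F^k_\bullet)$. Its distance from $V^k$ is at most $\sqrt{2d/n}$, which is less than $\varepsilon/2$ for $n\ge m$.

One fixed polynomial therefore succeeds with probability tending to one along the subsequence. This is a contradiction. ∎

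**Remark.** The argument gives no explicit bound on the degrees of the polynomials in Theorem 2.
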